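\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[UKenglish]{babel}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\T}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1 \rangle}

\title{Unitary minors, a cubic identity, and the Marcus--de Oliveira conjecture in order four}
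\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent {\em Abstract.} The Marcus--de Oliveira conjecture asserts that the determinant of a sum of two normal matrices lies in a polygon determined by their eigenvalues. Its first open case concerns complex matrices of order four. For all such matrices, we prove that the determinant equals $tz$, where $z$ lies in the polygon and $t$ is a real number with $1 \leq t \leq \frac{31}{27}$. Hence, every conjectured inequality whose supporting line passes through the origin, or separates the origin from the polygon, holds exactly. The remaining inequalities are proved only up to the stated factor, so we do not settle order four in full.

The proof treats the determinant as a signed average over the symmetric group. We write this average with at most one negative term, control that term by inequalities between minors of a unitary matrix, and locate the origin by means of a cubic equation from the invariant theory of eight points on the projective line.

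\medskip

\noindent {\em 2020 Mathematics Subject Classification.} 15A15, 15A42, 15A45, 52B12

\tableofcontents

\section{Introduction} \label{sec:introduction}

This paper concerns the determinant of the sum of two normal matrices with prescribed eigenvalues. Let $A$ and $B$ be complex $n \times n$ normal matrices with eigenvalues $a_1, \ldots, a_n$ and $b_1, \ldots, b_n$. Define the {\em permutation products} and the {\em permutation polygon} by
\[
z(\sigma) = \prod_{i=1}^n (a_i + b_{\sigma(i)}) \qquad \text{and} \qquad \Delta = \conv \{ z(\sigma) \mid \sigma \in S_n \} \subset \mathbb{C}.
\]
Marcus~\cite{mar73} and de Oliveira~\cite{oli82} conjectured that $\det(A+B) \in \Delta$.

For Hermitian matrices, this is a theorem of Fiedler~\cite{fie71}, and the case $n = 3$ is due to Bebiano, Merikoski and da Provid\^{e}ncia~\cite{BMP87}. Two recent preprints prove the conjecture when one spectrum lies on a circle or a line~\cite{circle26} and when both matrices are real of order four~\cite{real26}. For complex matrices of order four, Drury established a weakened form~\cite{dru07}, but the conjecture itself is open. One obstacle is well understood. The determinant is linear in the squared moduli of the minors of a unitary matrix, and Merikoski and Virtanen asked whether this array of numbers is always a convex combination of those arising from permutation matrices~\cite{mer-vir89}. Drury showed that the answer is negative~\cite{dru92}.

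Our main result places no restriction on the two spectra or on the relative position of the eigenvectors.

\begin{theoremx}[Radial form of the conjecture] \label{thmx:main}
Let $A$ and $B$ be complex $4 \times 4$ normal matrices.
\begin{itemize}
\item {\em Radial factor} (Theorem~\ref{thm:main}) \\
We have $\det(A+B) = tz$ for some $z \in \Delta$ and some real number $1 \leq t \leq \frac{31}{27}$.

\item {\em Exact inequalities} (Corollary~\ref{cor:exact}) \\
If a closed half-plane contains $\Delta$ and does not have the origin in its interior, then it contains $\det(A+B)$. In particular, $|\det(A+B)| \geq \mathrm{dist}(0, \Delta)$.
\end{itemize}
\end{theoremx}

The conjecture in order four says that one can always take $t = 1$, and we have not proved this. Theorem~\ref{thmx:main} gives the conjectured boundary exactly on the side of the polygon that faces the origin. It also shows that any counterexample is a small radial expansion of a point of the polygon. To our knowledge, both statements are new for general complex spectra.

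The proof takes place in a 14-dimensional space $\T$ of real functions on $S_4$. A half-plane $\{x \mid \re(\zeta x) \leq \eta\}$ that contains $\Delta$ gives a non-negative function $h = \eta - \re(\zeta z)$ in $\T$. The unitary matrix relating the two eigenbases gives a linear functional $\av{\,\cdot\,}$ on $\T$, and the half-plane contains the determinant precisely when $\av{h} \geq 0$. We combine the following three facts.

\begin{theoremx}[Ingredients] ~
\begin{itemize}
\item {\em Decomposition} (Theorem~\ref{thm:cone}) \\
Every non-negative function in $\T$ is a non-negative combination of indicators of events $\sigma(S) = T$ and translates of one exceptional function $E$.

\item {\em Minor inequalities} (Theorem~\ref{thm:minors} and Proposition~\ref{prop:bound}) \\
The number $-\av{E}$ obeys two families of upper bounds in terms of $2 \times 2$ minors, and it never exceeds $\frac{4}{27}$.

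\item {\em Cubic identity} (Theorem~\ref{thm:cubic}) \\
There are an explicit cubic form $F$ and an explicit quadratic form $Q$ on $\T$ such that $F(h) = \eta \, Q(h)$ whenever $h = \eta - \re(\zeta z)$.
\end{itemize}
\end{theoremx}

The approach through minors and polyhedral cones goes back to~\cite{mer-vir89, dru92} and was pursued by Kova\v{c}ec~\cite{kov99}. We claim no priority for the first item, for which we give a short proof by hand. The form $F$ is a coordinate expression for the skew cubic of Howard, Millson, Snowden and Vakil~\cite{HMSV12}, who showed that it is singular along the space of eight points on the projective line. Our contribution is to use it to recover the position of the origin from the function $h$, and to prove the minor inequalities that make the resulting formula effective. Everything that we need about $F$ is verified directly.

It would be interesting to remove the factor $\frac{31}{27}$. The cubic identity expresses only part of the condition that $h$ arises from permutation products, and a complete proof in order four may have to use the rest. One can also ask whether the exact inequalities of Theorem~\ref{thmx:main} hold in every order.

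The remaining sections are organised as follows.
\begin{itemize}
\item In Section~\ref{sec:functions}, we expand the determinant over $S_4$, prove the decomposition theorem (Theorem~\ref{thm:cone}), and introduce coordinates adapted to the exceptional function (Lemma~\ref{lem:basis}).
\item In Section~\ref{sec:minors}, we prove the inequalities for minors of a unitary matrix (Theorem~\ref{thm:minors} and Proposition~\ref{prop:bound}).
\item In Section~\ref{sec:cubic}, we establish the cubic identity (Theorem~\ref{thm:cubic}) and deduce the main result (Theorem~\ref{thm:main}). Appendix~\ref{app:data} records the polynomial expansions used there.
\end{itemize}

\section{Functions on the symmetric group} \label{sec:functions}

\subsection{The determinant as a signed average}

From now on, we take $n = 4$. After a unitary change of basis, we have $A = \diag(a_i)$ and $B = U \diag(b_j) \, U^*$ for a unitary matrix $U$.

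\begin{definition}
For a function $f$ on $S_4$, let
\[
\av{f} = \sum_{\sigma \in S_4} \mu(\sigma) f(\sigma), \qquad \text{where } \mu(\sigma) = \frac{\sgn(\sigma)}{\det U} \prod_{i=1}^4 U_{i,\sigma(i)}.
\]
For subsets $S, T \subseteq \{1,2,3,4\}$ of equal size, let $[S \to T]$ denote the indicator function of the event $\sigma(S) = T$. Let $p_{S,T}$ denote the squared modulus of the minor of $U$ with rows $S$ and columns $T$.
\end{definition}

We write sets as strings, so that $p_{1,2} = |U_{12}|^2$ and $p_{13,24} = |U_{12}U_{34} - U_{14}U_{32}|^2$. The number $\av{[S \to T]}$ is a term in the Laplace expansion of $\det U$ along the rows $S$, divided by $\det U$. Jacobi's formula for complementary minors and the equation $U^{-1} = U^*$ therefore give
\begin{equation} \label{eq:minors}
\av{[S \to T]} = p_{S,T}.
\end{equation}
Consequently, every linear relation among the indicators also holds among the numbers $p_{S,T}$. For example, we have $p_{S,T} = p_{S^c,T^c}$ and $\sum_T p_{S,T} = \sum_S p_{S,T} = 1$.

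\begin{definition}
Let $\T$ be the space of functions $f: S_4 \to \mathbb{R}$ such that
\begin{equation} \label{eq:T}
\sum_{\sigma(i) = j} \sgn(\sigma) f(\sigma) = 0 \qquad \text{for all } i \text{ and } j.
\end{equation}
\end{definition}

Each indicator $[S \to T]$ lies in $\T$. Indeed, two of the three points other than $i$ lie both in $S$ or both outside $S$, and exchanging their images is a sign-reversing involution.

\begin{lemma} \label{lem:height}
For $\zeta \in \mathbb{C}$ and $\eta \in \mathbb{R}$, the function $h = \eta - \re(\zeta z)$ lies in $\T$ and satisfies
\[
\av{h} = \eta - \re \big( \zeta \det(A+B) \big).
\]
\end{lemma}

\begin{proof}
The matrix $(A+B)U$ has entries $(a_i + b_j) U_{ij}$, so $\det(A+B) = \av{z}$. Expanding the product that defines $z$ gives
\[
z = \sum_{|S| = |T|} \bigg( \prod_{i \notin S} a_i \prod_{j \in T} b_j \bigg) [S \to T].
\]
Hence, $h$ is a real combination of indicators. The numbers in~\eqref{eq:minors} are real, so $\av{\re(\zeta z)} = \re \av{\zeta z}$.
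\end{proof}

\subsection{Non-negative functions}

Throughout, $i,j,k,l$ denote the numbers $1,2,3,4$ in some order whenever they appear together. Name four of the 3-cycles by
\[
\alpha_1 = (2\,3\,4), \qquad \alpha_2 = (1\,4\,3), \qquad \alpha_3 = (1\,2\,4), \qquad \alpha_4 = (1\,3\,2).
\]
They form a coset of the normal Klein subgroup of $S_4$, and their inverses form another.

\begin{definition}
The {\em exceptional function} $E$ takes the value 2 on the identity, the value 1 on the six transpositions and on $\alpha_1^{-1}, \ldots, \alpha_4^{-1}$, and the value 0 elsewhere. A {\em translate} of $E$ is a function $\sigma \mapsto E(\rho \sigma \rho')$ with $\rho, \rho' \in S_4$.
\end{definition}

To see that $E \in \T$, let $J$ be the all-ones matrix. The even permutation matrices weighted by $E$ sum to $2I + J$, and so do the odd ones.

\begin{theorem}[Decomposition] \label{thm:cone}
Every non-negative function in $\T$ is a non-negative linear combination of indicators $[S \to T]$ and translates of $E$.
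\end{theorem}

\begin{proof}
It suffices to show that the support of a non-zero non-negative $f \in \T$ contains the support of one of the listed functions. We may then subtract the largest possible multiple of that function and use induction on the size of the support.

We first encode $f$ by a $3 \times 3$ array. A {\em splitting} is a partition of $\{1,2,3,4\}$ into two pairs. For a splitting $P$, let $s_P(i)$ be $+1$ if $i$ lies in the block containing 1, and $-1$ otherwise. The vectors $(s_P(i))_P$ are the four {\em even triples}, meaning the triples of signs with product $+1$. If $\sigma(P) = P'$, set $\epsilon_{PP'}(\sigma) = s_P(i) \, s_{P'}(\sigma(i))$, which does not depend on $i$. Otherwise, set $\epsilon_{PP'}(\sigma) = 0$.

Label the rows of the array by the three even cosets of the Klein subgroup, and the columns by the three odd cosets. We call rows and columns {\em lines}. Cosets correspond to permutations of the three splittings, so an even coset and an odd coset agree on exactly one splitting. This identifies the nine cells with the nine pairs $(P,P')$. The three functions $\epsilon_{PP'}$ belonging to a line identify the corresponding coset with the set of even triples.

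The constant function and the functions $\epsilon_{PP'}$ are linear combinations of the indicators $[i \to j]$. By~\eqref{eq:T}, the even and odd permutations have the same total $f$-mass. For the same reason, the sum of $f \epsilon_{PP'}$ over the even coset of a cell equals the sum over its odd coset. Enter this common value in the cell.

On a line with entries $o_1, o_2, o_3$ and total mass $m$, the value of $f$ at the even triple $\epsilon$ is $\frac{1}{4}(m + \sum_r \epsilon_r o_r)$. Define the {\em level} $\ell$ of the line to be $\min_r |o_r|$ if $o_1 o_2 o_3 > 0$, and 0 otherwise. The minimum of $f$ on the line is then
\begin{equation} \label{eq:minimum}
\frac{1}{4} \bigg( m - \sum_r |o_r| + 2\ell \bigg).
\end{equation}
Call the line {\em full} if this minimum is positive. Comparing the two expressions gives the following test.
\begin{itemize}
\item[($\ast$)] An even triple $\epsilon$ lies in the support of $f$ if the line is full, or if the sum of $|o_r|$ over the positions with $\epsilon_r o_r > 0$ exceeds the level.
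\end{itemize}

An indicator $[S \to T]$ with $|S| = 2$ is supported on the four triples, in the two lines through a cell, that have a prescribed sign in that cell. The indicator $[i \to j]$ is supported on the six lines of the sign array $s_P(i) \, s_{P'}(j)$. These 16 arrays are distinct, so they are all of the sign arrays whose six lines are even.

Assume that the support of $f$ contains that of no indicator with $|S| = 2$. Then a full row and a full column cannot both exist. Multiplying by a transposition exchanges rows and columns, so we may assume that no column is full. By ($\ast$), no entry exceeds in modulus the levels of both of its lines. Hence, the modulus of each entry is the larger of these two levels.

Let $L$ and $L'$ be the sums of the row levels and column levels, respectively. Summing~\eqref{eq:minimum} over rows and over columns shows that $L \geq L'$, with strict inequality exactly when some row is full. If $L = 0$, then all entries vanish and no line is full, so $f = 0$. Thus, $L > 0$.

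{\em Case 1.} Suppose that all rows or all columns have positive level. \\
No entry vanishes, so the lines of level zero are those with negative product. There are either none of them or two parallel ones. If there are none, then the signs of the entries form an array with even lines, and these lie in the support by ($\ast$).

If there are two, choose a line that crosses them and reverse the signs at the two crossings. All lines are now even, and all except possibly the chosen line pass the test ($\ast$). If the two lines are rows, then the unchanged entry of the chosen column has modulus at least $L \geq L'$, which exceeds the level of that column. If they are columns, choose a full row if there is one. Otherwise, the unchanged entry of the chosen row has modulus at least $L' = L$, which exceeds the level of that row. In each event, the support of $f$ contains that of some $[i \to j]$.

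{\em Case 2.} Suppose that some row and some column have level zero. \\
The zero entries form the rectangle in which the rows of level zero meet the columns of level zero. Take the signs of the other entries. Since lines of positive level are already even, the rectangle can be filled with signs so that every line is even.

Each line of positive level passes the test ($\ast$). So does each column of level zero, since it meets a row of positive level. A row of level zero passes if it is full or if some column has positive level. We again obtain some $[i \to j]$, unless $L' = 0$ and some row of level zero is not full.

In this remaining situation, $L > L'$, so some row is full. That row has level zero, since otherwise ($\ast$) would produce an indicator with $|S| = 2$ at any of its cells. The third row has positive level, and the signs of its entries define a permutation $\pi$ in the support. By ($\ast$), the support also contains the two elements of each column that agree with $\pi$ in the common cell. These are the six products of $\pi$ with a transposition. Together with $\pi$ and the full row, they form the support of a translate of $E$.
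\end{proof}

\subsection{Adapted coordinates}

Let $\beta_{ij} = \beta_{kl} = (i\,j)(k\,l)$, and let $\tau_{ij} = (k\,l)$ be the transposition that {\em fixes} $i$ and $j$. Name the 4-cycles by
\begin{gather*}
\omega_{12} = (1\,4\,2\,3), \qquad \omega_{13} = (1\,2\,3\,4), \qquad \omega_{14} = (1\,3\,4\,2), \\
\omega_{34} = (1\,3\,2\,4), \qquad \omega_{24} = (1\,4\,3\,2), \qquad \omega_{23} = (1\,2\,4\,3).
\end{gather*}
The subscripts are unordered pairs. Conjugation by the alternating group preserves $E$ and acts on all subscripts in the natural way. The 18 indicators with $|S| = 2$ are as follows, where the labels are chosen so that $\omega_{ij} = (i\,k\,j\,l)$.
\begin{equation} \label{eq:table}
\begin{array}{lll} \toprule
\text{indicator} & \text{even support} & \text{odd support} \\ \midrule
V_{ij} = [ij \to ij] & \mathrm{id}, ~ \beta_{ij} & \tau_{ij}, ~ \tau_{kl} \\
V'_{ij} = [ij \to kl] & \beta_{ik}, ~ \beta_{il} & \omega_{ij}, ~ \omega_{kl} \\
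W_{ij} = [ik \to kj] & \alpha_k^{-1}, ~ \alpha_l^{-1} & \omega_{ij}, ~ \tau_{kl} \\
W'_{ij} = [il \to ik] & \alpha_i, ~ \alpha_j & \omega_{ij}, ~ \tau_{ij} \\ \bottomrule
\end{array}
\end{equation}
From this table, one reads off that
\begin{equation} \label{eq:E}
E = [i \to i] + [j \to j] + W_{ij} - W'_{ij} = V_{ik} + V_{il} + W_{ij} + W_{kl} - V'_{ij}.
\end{equation}

We use $\sum_{ij}$ for a sum over the six pairs and $\sum_{ij|kl}$ for a sum over the three splittings.

\begin{lemma}[Coordinates] \label{lem:basis}
Each $f \in \T$ has a unique expression
\[
f = \sum_i c_i \, [i \to i] + \sum_{ij|kl} v_{ij} V_{ij} + \sum_{ij} w_{ij} W_{ij} + g E.
\]
Here, $c_i = f(\alpha_i)$, $v_{ij} = v_{kl} = f(\beta_{ij})$ and $w_{ij} = f(\omega_{ij})$. The other values of $f$ are
\begin{align*}
c_i' &:= f(\alpha_i^{-1}) = g + c_i + w_{jk} + w_{jl} + w_{kl}, \\
t_{ij} &:= f(\tau_{ij}) = g + c_i + c_j + v_{ij} + w_{kl}, \\
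u &:= f(\mathrm{id}) = 2g + c_1 + c_2 + c_3 + c_4 + v_{12} + v_{13} + v_{14}.
\end{align*}
\end{lemma}

\begin{proof}
On the 13 permutations $\alpha_i, \beta_{ij}, \omega_{ij}$, the 13 indicators restrict to the standard basis and $E$ vanishes. Suppose that $f \in \T$ vanishes there. For $i \neq j$, equation~\eqref{eq:T} equates the values of $f$ on $(i\,j)$ and on the unique $\alpha_m^{-1}$ that sends $i$ to $j$. It follows that $f$ takes a common value $g$ on all transpositions and all $\alpha_m^{-1}$. Equation~\eqref{eq:T} with $i = j$ then gives $f(\mathrm{id}) = 2g$, so $f = gE$. The formulas for the other values follow from~\eqref{eq:table}.
\end{proof}

The constant function 1 has coordinates $c_i = v_{ij} = w_{ij} = 1$ and $g = -3$. Writing $\nu = -\av{E}$, we obtain
\begin{equation} \label{eq:average}
\av{f} = \sum_i c_i \, p_{i,i} + \sum_{ij|kl} v_{ij} \av{V_{ij}} + \sum_{ij} w_{ij} \av{W_{ij}} - g \nu.
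\end{equation}
When $f$ is non-negative, only the last term can be negative.

\section{Inequalities for unitary minors} \label{sec:minors}

\subsection{Bounds in terms of minors}

The next result shows that the negative term in~\eqref{eq:average} forces some of the other weights to be large. It involves only the matrix $U$.

\begin{theorem}[Minor inequalities] \label{thm:minors}
For every $4 \times 4$ unitary matrix, the number $\nu = -\av{E}$ satisfies
\begin{align}
\nu &\leq 2 \sqrt{\av{V_{ik}} \av{V_{il}}}, \label{eq:first} \\
\nu &\leq \av{V_{ij}} + 2 \sqrt{\av{V_{ij}} \av{W_{ij}}}. \label{eq:second}
\end{align}
\end{theorem}

\begin{proof}
Conjugating $U$ by an even permutation matrix, we may assume that $\{i,j\} = \{1,3\}$. We have $\av{W_{13}} = p_{34,14}$ and $\av{W_{24}} = p_{12,14}$, so~\eqref{eq:E} becomes
\begin{align}
\nu &= p_{14,12} - p_{34,14} - p_{1,1} - p_{3,3} \label{eq:nu1} \\
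&= p_{13,24} - p_{12,12} - p_{14,14} - p_{34,14} - p_{12,14}. \label{eq:nu2}
\end{align}

Consider the vectors with entries $x_m = U_{11}U_{m2} - U_{12}U_{m1}$ and $y_m = U_{31}U_{m4} - U_{34}U_{m1}$. The columns of $U$ are orthonormal, so $\sum_m x_m \overline{y_m} = U_{12} \overline{U_{34}}$. Since $x_1 = y_3 = 0$, we obtain the first inequality below. The second follows by exchanging columns 2 and 4.
\begin{align}
\sqrt{p_{1,2} \, p_{3,4}} &\leq \sqrt{p_{12,12} \, p_{23,14}} + \sqrt{p_{14,12} \, p_{34,14}} \label{eq:triangle1} \\
\sqrt{p_{1,4} \, p_{3,2}} &\leq \sqrt{p_{12,14} \, p_{23,12}} + \sqrt{p_{14,14} \, p_{34,12}} \label{eq:triangle2}
\end{align}

{\em Proof of~\eqref{eq:first}.} Let $R = p_{14,12} + p_{23,12} = p_{14,12} + p_{14,34}$. Both $p_{34,12}$ and $p_{23,14} = p_{14,23}$ are at most $1 - R$. The left sides of~\eqref{eq:triangle1} and~\eqref{eq:triangle2} sum to at least $\sqrt{p_{13,24}}$, so
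\[
\sqrt{p_{13,24}} \leq \sqrt{1-R} \, \big( \sqrt{p_{12,12}} + \sqrt{p_{14,14}} \big) + \sqrt{R} \, \sqrt{p_{34,14} + p_{12,14}}.
\]
The Cauchy--Schwarz inequality gives
\[
p_{13,24} \leq \big( \sqrt{p_{12,12}} + \sqrt{p_{14,14}} \big)^2 + p_{34,14} + p_{12,14},
\]
and~\eqref{eq:first} follows from~\eqref{eq:nu2}.

{\em Proof of~\eqref{eq:second}.} Let $X = p_{13,13}$, $Y = p_{34,14}$, $D = p_{1,1} + p_{3,3}$ and $\kappa = \frac{1}{2}(\nu - X)$. Suppose for a contradiction that $\kappa > \sqrt{XY}$. We use the following four relations, each of which holds for the corresponding indicators.
\begin{align*}
p_{1,1} + p_{1,2} &= p_{12,12} + p_{13,12} + p_{14,12} & p_{3,1} + p_{3,4} &= p_{13,14} + p_{23,14} + p_{34,14} \\
p_{1,1} + p_{3,1} &= p_{13,12} + p_{13,13} + p_{13,14} & p_{3,3} + p_{3,4} + p_{13,12} &= p_{1,1} + p_{1,2} + p_{13,34}
\end{align*}
Set $\delta = p_{13,12} + p_{3,3} + X + \kappa > 0$. The last relation gives $p_{3,4} + \delta \geq p_{1,2}$, and hence
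\begin{equation} \label{eq:upper}
(p_{1,2} - \delta)(p_{3,4} + \delta) \leq p_{1,2} \, p_{3,4}.
\end{equation}
By~\eqref{eq:nu1}, we have $p_{14,12} = Y + D + X + 2\kappa$. The first three relations then give
\[
p_{1,2} - \delta = p_{12,12} + (Y + \kappa) \qquad \text{and} \qquad p_{3,4} + \delta = p_{23,14} + (Y + D + \kappa).
\]
Furthermore,
\[
(Y + \kappa)(Y + D + \kappa) - p_{14,12} \, p_{34,14} = \kappa^2 + \kappa D - XY > 0.
\]
The Cauchy--Schwarz inequality and~\eqref{eq:triangle1} now yield
\[
(p_{1,2} - \delta)(p_{3,4} + \delta) > \big( \sqrt{p_{12,12} \, p_{23,14}} + \sqrt{p_{14,12} \, p_{34,14}} \big)^2 \geq p_{1,2} \, p_{3,4},
\]
which contradicts~\eqref{eq:upper}.
\end{proof}

\subsection{A uniform bound}

\begin{definition}
The {\em defect} $\nu^*(U)$ is the largest of 0 and the numbers $-\av{E'}$, where $E'$ ranges over the translates of $E$.
\end{definition}

\begin{proposition} \label{prop:bound}
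Every $4 \times 4$ unitary matrix satisfies $\nu^*(U) \leq \frac{4}{27}$.
\end{proposition}

\begin{proof}
Permuting the rows and columns of $U$, it suffices to bound $\nu$, and we may assume that $\nu > 0$. Let $s = \sum_i p_{i,i}$. Applying~\eqref{eq:average} to the constant function shows that $s \leq 1$.

The function $2E - \sum_i [i \to i]$ equals $1$ on each $\alpha_i^{-1}$, equals $-1$ on each $\alpha_i$, and vanishes elsewhere. Therefore,
\[
2\nu + s \leq \sum_i \big( |\mu(\alpha_i)| + |\mu(\alpha_i^{-1})| \big).
\]
In each row $j \neq i$, the permutations $\alpha_i$ and $\alpha_i^{-1}$ use the two entries outside columns $i$ and $j$. The Cauchy--Schwarz and AM--GM inequalities give
\[
|\mu(\alpha_i)| + |\mu(\alpha_i^{-1})| \leq \sqrt{p_{i,i}} \, \prod_{j \neq i} \sqrt{1 - p_{j,j} - p_{j,i}} \leq \sqrt{p_{i,i}} \, \bigg( \frac{2 - s + 2p_{i,i}}{3} \bigg)^{3/2}.
\]
By convexity,
\[
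\sum_i (2 - s + 2p_{i,i})^3 \leq (2+s)^3 + 3(2-s)^3 = 32 - 24s(1-s) - 2s^3 \leq 32.
\]
One more use of the Cauchy--Schwarz inequality yields $2\nu \leq \sqrt{32s/27} - s \leq \frac{8}{27}$.
\end{proof}

\begin{example} \label{ex:defect}
The defect can be positive. For the orthogonal matrix
\[
U = \frac{1}{\sqrt{28}} \begin{pmatrix} 1 & 3 & 3 & 3 \\ -3 & 1 & 3 & -3 \\ -3 & -3 & 1 & 3 \\ -3 & 3 & -3 & 1 \end{pmatrix},
\]
the function $784 \mu$ equals 1 on the identity, 9 on each transposition, and $-27$ on each $\alpha_i^{-1}$. Thus, $\nu = \frac{13}{196}$. In particular, a sharper form of Proposition~\ref{prop:bound} cannot by itself remove the factor in Theorem~\ref{thmx:main}.
\end{example}

\section{The cubic and the permutation polygon} \label{sec:cubic}

\subsection{The cubic identity}

So far, we have used only linear properties of the function $z$. It also satisfies quadratic relations. On the support of an indicator $[S \to T]$ with $|S| = 2$, the value $z(\sigma)$ is a function of $\sigma|_S$ times a function of $\sigma|_{S^c}$. So the product of its two even values equals the product of its two odd values.

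Extend the coordinates of Lemma~\ref{lem:basis} to $\T \otimes \mathbb{C}$. By~\eqref{eq:table}, every complex multiple of $z$ satisfies
\begin{equation} \label{eq:quadrics}
v_{ik} v_{il} = w_{ij} w_{kl}, \qquad c_i' c_j' = t_{ij} w_{kl}, \qquad u \, v_{ij} = t_{ij} t_{kl}, \qquad c_k c_l = w_{kl} t_{kl}.
\end{equation}

\begin{definition} \label{def:cubic}
Let $e_r(c)$, $e_r(v)$ and $e_r(w)$ denote the elementary symmetric polynomials in the four $c_i$, the three $v_{ij}$ and the six $w_{ij}$. Let $m_i = w_{ij}w_{ik} + w_{ij}w_{il} + w_{ik}w_{il}$. Let $K(w) = e_3(w) - \sum_i w_{ij} w_{ik} w_{il}$, which is a sum of 16 monomials with coefficient 1. Define
\begin{align*}
F &= g^3 + g^2 \big[ e_1(c) + e_1(w) \big] + g \bigg[ e_2(c) + \sum_{ij} w_{ij} (c_i + c_j) + e_2(w) \bigg] \\
&\quad + e_3(c) + \sum_{ij} w_{ij} c_i c_j + \sum_i c_i m_i + K(w) + e_3(v) - \sum_{ij|kl} v_{ij} w_{ij} w_{kl}, \\
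Q &= g^2 + \sum_{ij|kl} (g - v_{ij})(w_{ij} + w_{kl}) + \sum_i m_i + e_2(v).
\end{align*}
\end{definition}

\begin{theorem}[Cubic identity] \label{thm:cubic}
If $h = \eta - \re(\zeta z)$ with $\zeta \in \mathbb{C}$ and $\eta \in \mathbb{R}$, then $F(h) = \eta \, Q(h)$.
\end{theorem}

\begin{proof}
The partial derivatives of $F$ are listed in Appendix~\ref{app:data}. Together with the formulas of Lemma~\ref{lem:basis}, they give the polynomial identities
\begin{equation} \label{eq:gradient}
\begin{aligned}
\partial_{v_{ij}} F &= v_{ik} v_{il} - w_{ij} w_{kl}, \\
\partial_{w_{ij}} F &= c_i' c_j' - t_{ij} w_{kl}, \\
(\partial_{v_{ik}} + \partial_{v_{il}} + \partial_{w_{ij}} + \partial_{w_{kl}} - \partial_g) F &= u \, v_{ij} - t_{ij} t_{kl}, \\
(\partial_{c_i} + \partial_{c_j} + \partial_{w_{ij}} - \partial_g) F &= c_k c_l - w_{kl} t_{kl}.
\end{aligned}
\end{equation}
At the point $x = -\frac{1}{2} \zeta z$, the right sides vanish by~\eqref{eq:quadrics}. The first three identities show that the derivatives with respect to $v_{ij}$, $w_{ij}$ and $g$ vanish there. The fourth gives $\partial_{c_i} F + \partial_{c_j} F = 0$ for every pair $ij$, so the remaining derivatives vanish too.

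Thus, $\nabla F(x) = 0$, and $F(x) = 0$ by Euler's formula. The same holds at $\overline{x}$, because $F$ has real coefficients. Since $F$ is a cubic form, we conclude that
\[
F(h - \eta) = F(x + \overline{x}) = F(x) + \nabla F(x) \cdot \overline{x} + \nabla F(\overline{x}) \cdot x + F(\overline{x}) = 0.
\]

The derivative in the direction of the constant function is
\[
\partial = \sum_i \partial_{c_i} + \sum_{ij|kl} \partial_{v_{ij}} + \sum_{ij} \partial_{w_{ij}} - 3 \partial_g.
\]
The calculations in Appendix~\ref{app:data} show that $\partial F = Q$ and $\partial Q = 0$. Hence, $F(h - \eta) = F(h) - \eta \, Q(h)$.
\end{proof}

\subsection{Locating the determinant}

If the determinant crosses a supporting line of the polygon, then the minor inequalities restrict the coordinates of the corresponding function $h$. The cubic identity turns these restrictions into a lower bound for $\eta$.

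\begin{proposition} \label{prop:key}
Suppose that $h = \eta - \re(\zeta z)$ is non-negative on $S_4$ and that $\av{h} < 0$. Then $\eta > 0$ and $-\av{h} \leq \nu^*(U) \, \eta$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:cone} and~\eqref{eq:minors}, some translate of $E$ has negative average. Relabelling the eigenvalues permutes the rows and columns of $U$, and leaves $\eta$, $\av{h}$ and $\nu^*(U)$ unchanged. So we may assume that $\nu = -\av{E} > 0$. By~\eqref{eq:first}, each $\av{V_{ij}}$ is then positive.

The coordinates $c_i, v_{ij}, w_{ij}$ of $h$ are non-negative. Set $\varepsilon = -\av{h} / \nu > 0$ and $d = g - \varepsilon$. Equation~\eqref{eq:average} reads
\begin{equation} \label{eq:balance}
d \nu = \sum_i c_i \, p_{i,i} + \sum_{ij|kl} v_{ij} \av{V_{ij}} + \sum_{ij} w_{ij} \av{W_{ij}},
\end{equation}
so $g > d \geq 0$. It suffices to show that $\eta \geq \varepsilon$.

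{\em Step 1.} We show that
\begin{equation} \label{eq:constraints}
v_{ik} v_{il} \leq d^2 \qquad \text{and} \qquad (v_{ij} - d)(w_{ij} + w_{kl}) \leq d^2.
\end{equation}
The first follows from~\eqref{eq:balance} and~\eqref{eq:first}, since
\[
d \nu \geq 2 \sqrt{v_{ik} v_{il} \av{V_{ik}} \av{V_{il}}} \geq \nu \sqrt{v_{ik} v_{il}}.
\]
For the second, we may assume that $v_{ij} > d$. Let $X = \av{V_{ij}}$, let $Y$ be the smaller of $\av{W_{ij}}$ and $\av{W_{kl}}$, and let $r = w_{ij} + w_{kl}$. By~\eqref{eq:balance}, we have
\[
d (\nu - X) \geq (v_{ij} - d) X + r Y > 0,
\]
so $\nu > X$. The AM--GM inequality and~\eqref{eq:second} show that the middle expression is at least $(\nu - X) \sqrt{(v_{ij} - d) \, r}$. Dividing by $\nu - X$ completes the proof of~\eqref{eq:constraints}.

{\em Step 2.} We show that $Q(h) > 0$. \\
By the first inequality of~\eqref{eq:constraints}, at most one of the three $v_{ij}$ exceeds $d$. The second then gives
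\[
Q(h) \geq g^2 + \sum_{ij|kl} (d - v_{ij})(w_{ij} + w_{kl}) \geq g^2 - d^2 > 0.
\]

{\em Step 3.} We show that $F(h) \geq \varepsilon \, Q(h)$. \\
We have $e_2(w) = \sum_i m_i + \sum_{ij|kl} w_{ij} w_{kl}$. Discarding terms of known sign from Definition~\ref{def:cubic} gives
\begin{align*}
F(h) &\geq g^3 + g^2 e_1(w) + g \sum_i m_i + \sum_{ij|kl} (g - v_{ij}) w_{ij} w_{kl}, \\
Q(h) &\leq g^2 + g \, e_1(w) + \sum_i m_i + e_2(v).
\end{align*}
Since $g - \varepsilon = d \geq 0$, it follows that
\[
F(h) - \varepsilon \, Q(h) \geq \big[ g^2 d - \varepsilon \, e_2(v) \big] + \sum_{ij|kl} \big[ g d \, (w_{ij} + w_{kl}) - (v_{ij} - g) w_{ij} w_{kl} \big].
\]
The first bracket is non-negative, because $g^2 = (d + \varepsilon)^2 \geq 4 d \varepsilon$ and $e_2(v) \leq 3d^2$. A bracket in the sum is clearly non-negative if $v_{ij} \leq g$. Otherwise,~\eqref{eq:constraints} gives
\[
(v_{ij} - g) w_{ij} w_{kl} \leq (v_{ij} - d)(w_{ij} + w_{kl})^2 \leq d^2 (w_{ij} + w_{kl}) \leq g d \, (w_{ij} + w_{kl}).
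\]

Finally, Theorem~\ref{thm:cubic} and Steps 2 and 3 yield $\eta = F(h) / Q(h) \geq \varepsilon$.
\end{proof}

\begin{theorem}[Radial factor] \label{thm:main}
Let $A$ and $B$ be complex $4 \times 4$ normal matrices, and let $U$ relate their eigenbases as in Section~\ref{sec:functions}. Then $\det(A+B) \in t\Delta$ for some real number $t$ with
\[
1 \leq t \leq 1 + \nu^*(U) \leq \frac{31}{27}.
\]
\end{theorem}

\begin{proof}
Let $\lambda = 1 + \nu^*(U)$. For $\zeta \in \mathbb{C}$, take $\eta = \max_\sigma \re(\zeta z(\sigma))$. Lemma~\ref{lem:height} and Proposition~\ref{prop:key} give
\[
\re \big( \zeta \det(A+B) \big) \leq \max(\eta, \lambda \eta).
\]
The right side is the maximum of $\re(\zeta x)$ over $x \in \Delta \cup \lambda\Delta$. As $\zeta$ is arbitrary, the determinant lies in the convex hull of $\Delta \cup \lambda\Delta$. Since $\Delta$ is convex, this hull is the union of the sets $t\Delta$ for $1 \leq t \leq \lambda$. The bound on $\lambda$ is Proposition~\ref{prop:bound}.
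\end{proof}

\begin{corollary}[Exact inequalities] \label{cor:exact}
Let $A$ and $B$ be complex $4 \times 4$ normal matrices, let $\zeta \in \mathbb{C}$, and let $r \geq 0$. If $\re(\zeta z(\sigma)) \geq r$ for all $\sigma \in S_4$, then $\re(\zeta \det(A+B)) \geq r$. Moreover, $|\det(A+B)| \geq \mathrm{dist}(0, \Delta)$.
\end{corollary}

\begin{proof}
Both inequalities hold on $\Delta$ and are preserved under multiplication by a real number $t \geq 1$.
\end{proof}

\appendix

\section{Data} \label{app:data}

\subsubsection*{Derivatives of the cubic}

Differentiating the form $F$ of Definition~\ref{def:cubic} gives the following.
\begin{align*}
\partial_{v_{ij}} F &= v_{ik} v_{il} - w_{ij} w_{kl} \\
\partial_{w_{ij}} F &= (g + c_i + w_{jk} + w_{jl})(g + c_j + w_{ik} + w_{il}) + w_{kl} (g - v_{ij} + w_{ik} + w_{il} + w_{jk} + w_{jl}) \\
\partial_{c_i} F &= g^2 + g (c_j + c_k + c_l) + c_j c_k + c_j c_l + c_k c_l + \sum_{r \neq i} w_{ir} (g + c_r) + m_i \\
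\partial_g F &= 3g^2 + 2g \big[ e_1(c) + e_1(w) \big] + e_2(c) + \sum_{ij} w_{ij} (c_i + c_j) + e_2(w)
\end{align*}
The second expression is the expansion of $c_i' c_j' - t_{ij} w_{kl}$. Both sides of the third identity in~\eqref{eq:gradient} expand to
\[
v_{ij} (v_{ik} + v_{il} - w_{ij} - w_{kl}) - (g + c_i + c_j + w_{kl})(g + c_k + c_l + w_{ij}),
\]
and both sides of the fourth expand to $c_k c_l - w_{kl} (g + c_k + c_l + v_{ij} + w_{ij})$.

\subsubsection*{The constant direction}

The table lists the coefficient of each type of monomial that occurs in the four parts of $\partial F$. Its last row consists of the coefficients of $Q$.

\begin{center}
\begin{tabular}{cccccccccc} \toprule
 & $g^2$ & $g c_i$ & $g w_{ij}$ & $c_i c_j$ & $c_i w_{ij}$ & $w_{ij} w_{ik}$ & $w_{ij} w_{kl}$ & $v_{ij} w_{ij}$ & $v_{ik} v_{il}$ \\ \midrule
$\sum \partial_c F$ & $4$ & $3$ & $2$ & $2$ & $1$ & $1$ & $0$ & $0$ & $0$ \\
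$\sum \partial_v F$ & $0$ & $0$ & $0$ & $0$ & $0$ & $0$ & $-1$ & $0$ & $1$ \\
$\sum \partial_w F$ & $6$ & $3$ & $5$ & $1$ & $2$ & $3$ & $4$ & $-1$ & $0$ \\
$-3 \partial_g F$ & $-9$ & $-6$ & $-6$ & $-3$ & $-3$ & $-3$ & $-3$ & $0$ & $0$ \\ \midrule
$\partial F$ & $1$ & $0$ & $1$ & $0$ & $0$ & $1$ & $0$ & $-1$ & $1$ \\ \bottomrule
\end{tabular}
\end{center}

Applying $\partial$ to the four terms of $Q$ in turn gives
\[
\partial Q = -6g + \big[ 6g - 2 e_1(v) - 4 e_1(w) \big] + 4 e_1(w) + 2 e_1(v) = 0.
\]

\begin{thebibliography}{99}

\bibitem{BMP87}
N.~Bebiano, J.~K.~Merikoski and J.~da Provid\^{e}ncia.
On a conjecture of G.~N.~de Oliveira on determinants.
{\em Linear and Multilinear Algebra}, 20, 1987.

\bibitem{dru92}
S.~W.~Drury.
A counterexample to a question of Merikoski and Virtanen on the compounds of unitary matrices.
{\em Linear Algebra Appl.}, 168, 1992.

\bibitem{dru07}
S.~W.~Drury.
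The external vertices conjecture in case $n = 4$.
{\em Electron. J. Linear Algebra}, 16, 2007.

\bibitem{fie71}
M.~Fiedler.
Bounds for the determinant of the sum of Hermitian matrices.
{\em Proc. Amer. Math. Soc.}, 30, 1971.

\bibitem{HMSV12}
B.~Howard, J.~Millson, A.~Snowden and R.~Vakil.
The geometry of eight points in projective space: representation theory, Lie theory and dualities.
{\em Proc. Lond. Math. Soc.}, 105, 2012.

\bibitem{kov99}
A.~Kova\v{c}ec.
The Marcus--de Oliveira conjecture, bilinear forms, and cones.
{\em Linear Algebra Appl.}, 289, 1999.

\bibitem{mar73}
M.~Marcus.
Derivations, Pl\"{u}cker relations, and the numerical range.
{\em Indiana Univ. Math. J.}, 22, 1973.

\bibitem{mer-vir89}
J.~K.~Merikoski and A.~Virtanen.
Some notes on de Oliveira's determinantal conjecture.
{\em Linear Algebra Appl.}, 121, 1989.

\bibitem{oli82}
G.~N.~de Oliveira.
Normal matrices (research problem).
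{\em Linear and Multilinear Algebra}, 12, 1982.

\bibitem{real26}
A proof of the Marcus--de Oliveira conjecture for real normal matrices of order four.
Preprint, arXiv:2612.28466, 2026.

\bibitem{circle26}
The Marcus--de Oliveira conjecture for one spectrum on a circle or a line.
Preprint, arXiv:2612.30246, 2026.

\end{thebibliography}

\end{document}
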